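\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\let\leq=\leqslant
\let\nleq=\nleqslant
\let\geq=\geqslant
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}

\subjclass[2020]{06D20, 06E15, 54F05}
\keywords{Heyting algebra, prime spectrum, Esakia space, well-ordered tree, root system, ultrafilter}

\begin{document}

\title{Well-ordered forests as spectra of Heyting algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
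The prime spectra of Heyting algebras are known, up to order isomorphism, as the \emph{Esakia representable} posets. Fornasiere and Moraschini proved that a well-ordered forest is of this kind exactly when all its nonempty chains have suprema. They construct the required topology by transfinite recursion and establish its compactness through several transfinite inductions. We give a short proof which uses neither device: the topology is defined in one step, and a limit of each ultrafilter is written down explicitly. Their description of the Esakia representable root systems is recovered by the same method.
\end{abstract}

\maketitle

\section{Introduction}

The prime filters of a bounded distributive lattice, ordered by inclusion, form its \emph{prime spectrum}. Gr\"atzer \cite{Gr71} asked which posets occur in this way, and Kaplansky \cite{Ka74} asked the same about the prime ideals of commutative rings. By Hochster's theorem \cite{Ho69} the two questions have the same answer, and the posets concerned are called \emph{representable}. Esakia \cite[Appendix A.5]{Es85} posed the corresponding question for Heyting algebras, and a poset isomorphic to the prime spectrum of such an algebra is called \emph{Esakia representable}.

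For forests, the classical question is settled by a theorem of Lewis \cite[Thm.\ 3.1]{Le73}: representability amounts to having enough gaps and suprema of nonempty chains. These conditions do not suffice for Esakia representability \cite[Example 5.6]{BM09}. Fornasiere and Moraschini \cite{FM24} showed that they do suffice for \emph{well-ordered} forests, that is, in the absence of infinite descending chains (see also the theses \cite{Fo21,FoPhD}). As gaps are then automatic, their main theorem says that
\begin{quote}
\emph{a well-ordered forest is Esakia representable if and only if all its nonempty chains have suprema.}
\end{quote}

The problem is to equip a well-ordered tree with a suitable compact topology. In \cite{FM24} this topology is built level by level. Its compactness is then derived from a transfinite analysis of neighbourhoods and a transfinite sequence of finite antichains, with an appeal to Lewis' theorem at limit stages. Further inductions give the remaining axioms of an Esakia space.

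In this paper we prove the same theorem (Theorem \ref{thm:forest}) directly. Well-order the maximal elements of the tree, and let $m(x)$ be the first of them above $x$. We declare two kinds of sets to be clopen: the downsets $\dn x$ of nonmaximal points, and the upsets $\up s$, where $s$ is an immediate successor of some $x$ and does not lie below $m(x)$. Given an ultrafilter $\cU$, let $a$ be the supremum of the chain $\{c : \up c \in \cU\}$. Then $\cU$ converges to $a$ if $\dn a \in \cU$, and to $m(a)$ otherwise. Checking this takes a few lines, and it replaces the whole compactness argument of \cite{FM24}. Apart from standard forms of the axiom of choice, the only result we quote is Esakia duality.

Our topology is modelled on that of \cite{FM24}. The idea of preferring one successor of each point and following the preferred successors up to a maximal element comes from there: $m(x)$ takes the place of the final value of their transfinite function $f_x$. (For finite trees, such decompositions into paths are a familiar tool; see, e.g., \cite{ST83}.) Making $\dn x$ open for nonmaximal $x$, and the resulting argument in Section \ref{sec:end}, are also due to them. The point $a$ above is the limit of $\cU$ in the \emph{coarse wedge topology}, whose compactness on chain complete rooted trees is classical \cite[Cor.\ 3.5]{Ny97}, although we do not use this fact. What is new here is the one-step definition of the topology, together with the proofs of compactness and separation that it allows.

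The main theorem is proved in Sections \ref{sec:forest}--\ref{sec:end}. Section \ref{sec:root}, which is independent of them, treats the other characterization in \cite{FM24}, that of the Esakia representable root systems.

\section{Representable posets}

Let $X$ be a poset. For $Y \subseteq X$, we write $\up Y$ and $\dn Y$ for the upset and the downset generated by $Y$, and $Y^c$ for the complement of $Y$. Braces around singletons are omitted, and $\max X$ is the set of maximal elements of $X$. The notation $x \prec y$ means that $x < y$ with nothing strictly in between, in which case $y$ is an \emph{immediate successor} of $x$. We say that $X$ has \emph{enough gaps} if, whenever $x < y$, there are $u, v$ with $x \leq u \prec v \leq y$.

A \emph{tree} is a poset with a least element, its \emph{root}, in which every $\dn x$ is a chain. Disjoint unions of trees are \emph{forests}, and order duals of forests are \emph{root systems}.

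\begin{Definition}
A poset $X$ with a topology is an \emph{Esakia space} if
\begin{enumerate}[\normalfont (E1)]
\item $X$ is compact;
\item whenever $x \nleq y$, some clopen upset contains $x$ and omits $y$;
\item $\dn U$ is open whenever $U$ is.
\end{enumerate}
Condition (E2) is the \emph{Priestley separation axiom}, and (E1) and (E2) together define \emph{Priestley spaces} \cite{Pr70}.
\end{Definition}

We use Esakia duality in the following form.

\begin{Theorem}[\cite{Es74,Es85}]\label{thm:duality}
The Esakia representable posets are exactly the underlying posets of Esakia spaces.
\end{Theorem}

The necessity of the conditions in both characterizations is classical (see \cite[pp.\ 5--7]{Ka74}). We include the argument for completeness.

\begin{Proposition}\label{prop:necessary}
In a Priestley space, each nonempty chain has a supremum and an infimum, and both belong to its closure. Moreover, every Priestley space has enough gaps.
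\end{Proposition}

\begin{proof}
By (E2), all sets $\up x$ and $\dn x$ are closed. Let $C$ be a nonempty chain with closure $\overline{C}$. The closed sets $\overline{C} \cap \up c$, for $c \in C$, are nonempty and nested, so they share a point $p$. This is an upper bound of $C$. If $u$ is another, then $p \in \overline{C} \subseteq \dn u$. Thus $p = \sup C$. Infima are obtained symmetrically.

Now let $x < y$. Take a clopen upset $U$ containing $y$ but not $x$, and a maximal chain $C$ in $\up x \cap \dn y$. Put $u \coloneqq \sup (C \smallsetminus U)$ and $v \coloneqq \inf (C \cap U)$. Then $x \leq u \leq v \leq y$ because $U$ is an upset, while $u \notin U$ and $v \in U$ because $U$ is clopen. Hence $u < v$. A point strictly between $u$ and $v$ could be added to $C$, so $u \prec v$.
\end{proof}

Given a family $\cA$ of subsets of $X$, let $\tau(\cA)$ be the topology generated by the members of $\cA$ and their complements. We say that a point $p$ \emph{agrees} with an ultrafilter $\cU$ on the set $X$ when
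\[
A \in \cU \iff p \in A \qquad \text{for every } A \in \cA.
\]
In this setting, the usual ultrafilter test for compactness reads as follows.

\begin{Lemma}\label{lem:test}
If every ultrafilter on $X$ agrees with some point, then $\tau(\cA)$ is compact.
\end{Lemma}

\begin{proof}
Suppose that some open cover has no finite subcover. Then the complements of its members belong to a single ultrafilter $\cU$. Let $p$ agree with $\cU$. The displayed equivalence is preserved by complements and finite intersections, so every neighbourhood of $p$ is in $\cU$. This is impossible for a member of the cover containing $p$.
\end{proof}

\section{Esakia representable root systems}\label{sec:root}

The test is easiest to apply to root systems. Here we keep the topology of \cite[Sec.\ 3]{FM24}, adjusted so as to handle all components at once, and the main change is in the proof of compactness.

\begin{Theorem}[\cite{FM24}]\label{thm:root}
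For a root system $X$, Esakia representability is equivalent to having enough gaps and infima of all nonempty chains.
\end{Theorem}

\begin{proof}
The conditions are necessary by Theorem \ref{thm:duality} and Proposition \ref{prop:necessary}. Conversely, assume that they hold and that $X \neq \emptyset$. Fix $t \in \max X$, and let $G$ consist of the points with an immediate successor together with the maximal points other than $t$. We show that $\tau(\cA)$, where $\cA \coloneqq \{\dn x : x \in G\}$, satisfies (E1)--(E3). Recall that points with a common lower bound are comparable.

(E1): Let $\cU$ be an ultrafilter. Then $C \coloneqq \{x \in G : \dn x \in \cU\}$ is a chain. If it is empty, $t$ agrees with $\cU$. Otherwise we claim that $p \coloneqq \inf C$ does. Clearly $x \in C$ implies $p \leq x$. Suppose that $p \leq x$ for some $x \in G \smallsetminus C$. Each $c \in C$ is comparable with $x$, and $c \leq x$ would give $x \in C$. So $x < c$ for all $c \in C$. Thus $x$ is not maximal, and it has an immediate successor $x'$. As $\up x$ is a chain, $x'$ is a lower bound of $C$, which yields the contradiction $x' \leq p \leq x$. Now apply Lemma \ref{lem:test}.

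(E2): Let $x \nleq y$. If $x$ and $y$ lie in different components, one of these is $\dn z$ for a maximal $z \neq t$, and either $\dn z$ or its complement is the desired clopen upset. Otherwise, let $w \coloneqq \inf(\up x \cap \up y)$. Then $x \leq w$ and $y < w$, so there are $u, v$ with $y \leq u \prec v \leq w$. Since $u < w$, we have $x \nleq u$, and $(\dn u)^c$ is as required.

(E3): It is enough to consider a nonempty basic open set $U = \bigcap_{y \in Y} \dn y \smallsetminus \dn Z$, where $Y, Z \subseteq G$ are finite. If $Y \neq \emptyset$, then $Y$ is a chain and its least element $y$ is the greatest element of $U$, whence $\dn U = \dn y$. If $Y = \emptyset$, then $U = (\dn Z)^c$ is an upset, so $\dn U$ is the union of the components whose top is not in $Z$. That is, $\dn U = (\dn (Z \cap \max X))^c$. Both sets are open.
\end{proof}

\section{Esakia representable well-ordered forests}\label{sec:forest}

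A forest is \emph{well-ordered} if it contains no infinite strictly descending sequence or, equivalently, if every $\dn x$ is a well-ordered chain. We now turn to the main theorem.

\begin{Theorem}[\cite{FM24}]\label{thm:forest}
For a well-ordered forest, Esakia representability is equivalent to the existence of suprema of all nonempty chains.
\end{Theorem}

Necessity is again given by Theorem \ref{thm:duality} and Proposition \ref{prop:necessary}. For sufficiency we begin with trees, and return to forests in Section \ref{sec:end}. Until then, $X$ is a well-ordered tree whose nonempty chains have suprema.

\begin{Lemma}\label{lem:tree}
The following hold for all $x, y, s \in X$:
\begin{enumerate}[\normalfont (i)]
\item if $x < y$, then some immediate successor of $x$ lies below $y$;
\item if $x \prec s \leq y$, then $\dn y \subseteq \dn x \cup \up s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
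For (i), take the least element of $\{z : x < z \leq y\}$. For (ii), note that $\dn y$ is a chain in which $x$ and $s$ are consecutive.
\end{proof}

By Zorn's lemma, there is a maximal element above each point of $X$. Fix an arbitrary well-ordering of the set $\max X$, and define
\begin{align*}
m(x) &\coloneqq \text{the first element of } \up x \cap \max X \text{ in this well-ordering};\\
S &\coloneqq \{ s \in X : x \prec s \text{ and } s \nleq m(x) \text{ for some } x \in X\}.
\end{align*}
We need only two properties of $S$.

\begin{Lemma}\label{lem:S}
The following hold:
\begin{enumerate}[\normalfont (i)]
\item of any two distinct immediate successors of a point, at least one is in $S$;
\item for $s \in S$ and $a \in X$, we have $s \leq m(a)$ iff $s \leq a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Distinct immediate successors of $x$ are incomparable, so they cannot both lie in the chain $\dn m(x)$.

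(ii): One implication follows from $a \leq m(a)$. For the other, suppose that $s \leq m(a)$ but $s \nleq a$, and take $x \prec s$ with $s \nleq m(x)$. Lemma \ref{lem:tree}(ii) gives $a \in \dn m(a) \subseteq \dn x \cup \up s$, and so $a \leq x \leq m(a)$. Therefore $m(a)$, the first element of $\up a \cap \max X$, belongs to the subset $\up x \cap \max X$, and must be its first element too. Hence $m(x) = m(a) \geq s$, a contradiction.
\end{proof}

We equip $X$ with the topology $\tau(\cA)$, where
\[
\cA \coloneqq \{ \dn x : x \notin \max X \} \cup \{ \up s : s \in S \}.
\]

To see what $m$ is for, consider a root $r$ with infinitely many immediate successors, all of them maximal. It is tempting to isolate these points and let them converge to $r$, as the coarse wedge topology does. But then the downset of an isolated point is not open. In $\tau(\cA)$ the root is isolated, and the limit is moved up to $m(r)$.

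\section{Compactness}

\begin{Proposition}\label{prop:compact}
The space $X$ is compact.
\end{Proposition}

\begin{proof}
Let $\cU$ be an ultrafilter on $X$. By Lemma \ref{lem:test}, it suffices to find a point that agrees with it. The set
\[
C \coloneqq \{ c \in X : \up c \in \cU \}
\]
contains the root. Any two of its members have a common upper bound and are therefore comparable. So $a \coloneqq \sup C$ exists.

\begin{Claim}\label{claim:up}
For $s \in S$, we have $\up s \in \cU$ iff $s \leq a$.
\end{Claim}

\begin{proof}[Proof of the Claim]
If $\up s \in \cU$, then $s \in C$ and so $s \leq a$. Conversely, let $x \prec s \leq a$. Since $x < \sup C$, there is $c \in C$ with $c \nleq x$. By Lemma \ref{lem:tree}(ii) we have $c \in \dn a \subseteq \dn x \cup \up s$, whence $s \leq c$. Thus $\up s \supseteq \up c \in \cU$.
\end{proof}

\begin{Claim}\label{claim:down}
For $x \in X$, we have $\dn x \in \cU$ iff both $a \leq x$ and $\dn a \in \cU$.
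\end{Claim}

\begin{proof}[Proof of the Claim]
The right-hand side gives $\dn x \supseteq \dn a \in \cU$. Conversely, let $\dn x \in \cU$. Then $\dn x$ meets $\up c$ for each $c \in C$, so $x$ is an upper bound of $C$ and $a \leq x$. If $a = x$, we are done. Otherwise, Lemma \ref{lem:tree} provides $s$ with $a \prec s$ and $\dn x \subseteq \dn a \cup \up s$. As $s > \sup C$, the set $\up s$ is not in $\cU$. Hence $\dn a \in \cU$.
\end{proof}

If $\dn a \in \cU$, the two claims say that $a$ agrees with $\cU$.

If $\dn a \notin \cU$, then $m(a)$ agrees with $\cU$. Indeed, for $x \notin \max X$, the set $\dn x$ is not in $\cU$ by Claim \ref{claim:down}, and it does not contain the maximal point $m(a)$. For $s \in S$, Claim \ref{claim:up} and Lemma \ref{lem:S}(ii) give
\[
\up s \in \cU \iff s \leq a \iff m(a) \in \up s. \qedhere
\]
\end{proof}

\section{The separation axiom}

\begin{Proposition}\label{prop:separation}
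If $x \nleq y$ in $X$, then some clopen upset contains $x$ and omits $y$.
\end{Proposition}

\begin{proof}
If $y$ is not maximal, take $(\dn y)^c$. If $y$ is maximal, then $x$ and $y$ are incomparable. The supremum $z$ of the nonempty chain $\dn x \cap \dn y$ is their greatest common lower bound, and it is strictly below both. By Lemma \ref{lem:tree}(i), there are $u$ and $v$ with
\[
z \prec u \leq x \quad \text{and} \quad z \prec v \leq y.
\]
The choice of $z$ forces $u \nleq y$ and $v \nleq x$. In particular $u \neq v$, so $u \in S$ or $v \in S$ by Lemma \ref{lem:S}(i).

If $u \in S$, take $\up u$. If $v \in S$, then $\dn z \cup \up v$ is the union of two members of $\cA$, and hence clopen. It is a downset by Lemma \ref{lem:tree}(ii), and it contains $y$ but not $x$. Take its complement.
\end{proof}

\section{The end of the proof}\label{sec:end}

\begin{Proposition}\label{prop:esakia}
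The tree $X$, with the topology $\tau(\cA)$, is an Esakia space.
\end{Proposition}

\begin{proof}
Propositions \ref{prop:compact} and \ref{prop:separation} give (E1) and (E2). For (E3), let $U$ be open. A point $x \in \dn U \smallsetminus U$ is not maximal, so $\dn x$ is an open neighbourhood of $x$ contained in $\dn U$. The remaining points of $\dn U$ have the neighbourhood $U$. Thus $\dn U$ is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forest}]
Only sufficiency remains. Let $Y$ be a well-ordered forest whose nonempty chains have suprema. Since the empty space is an Esakia space, we may assume $Y \neq \emptyset$. Adding a new least element $r$ to $Y$ produces a well-ordered tree $X$ whose nonempty chains have suprema, and we make it an Esakia space as in Proposition \ref{prop:esakia}. As $r$ is not maximal, $\{r\} = \dn r$ is clopen, and so is $Y$.

Being closed in $X$, the subspace $Y$ is compact, and it clearly inherits (E2). If $U$ is open in $Y$, it is open in $X$, so the downset $Y \cap \dn U$ that it generates in $Y$ is open. Hence $Y$ is an Esakia space, and it is Esakia representable by Theorem \ref{thm:duality}.
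\end{proof}

\end{document}
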